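\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newenvironment{numpar}
  {\refstepcounter{theorem}\par\smallskip{\bf (\thetheorem)}}
  {\par\smallskip}

\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title[A short proof of Wahl's theorem]{A Short Proof of Wahl's Theorem on
Hyperplane Sections of Calabi-Yau Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14N05}

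\begin{abstract}
We give a short proof of the following result, due to Wahl when
$h^1(\Ocal_Z)=0$.

\smallskip
{\bf Theorem}. \textit{Let $Z$ be a complex projective variety with isolated
Gorenstein singularities. If a sufficiently ample smooth divisor $X\subset Z$
is a hyperplane section of a Calabi-Yau variety $Y$, then $Z$ is Calabi-Yau.}
\smallskip

In fact $Y\cong Z$. We embed $Z$ by $|K_Z+X|$ and lift the coordinates from $X$
to $Y$ so that they still satisfy the equations of $Z$. A comparison of degrees
shows that the resulting map from $Y$ to $Z$ is birational. The argument is the
same in all dimensions, and the only vanishing theorem it needs is Serre's. For
hypersurfaces in $\Pbb^n$ it gives the sharp bound $2n+2$ on the degree.
\end{abstract}

\maketitle

\section*{0. Introduction}

Varieties are reduced, irreducible and defined over $\Cbb$. As in [W2], we call
a projective variety $Y$ {\em Calabi-Yau} if its singularities are isolated and
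canonical, $K_Y\cong\Ocal_Y$, and $h^1(\Ocal_Y)=0$. No curve meets these
conditions, so we work in dimension $n\geq 2$. A smooth Cartier divisor $X$ on
such a $Y$ has normal bundle $K_X$, and the question is which $X$ occur.

Wahl showed in [W1] that a curve with surjective Gaussian map lies on no $K$-3
surface. Green and Lazarsfeld [GL] excluded smooth plane curves of degree
$\geq 7$, which escape that test. The main result of [W2], its Theorem B, is
much more general. Let $Z$ be projective, with isolated Gorenstein
singularities and $h^1(\Ocal_Z)=0$, and suppose $Z$ is not Calabi-Yau. Then no
sufficiently ample smooth divisor $X\subset Z$ is a hyperplane section of a
Calabi-Yau variety. Here ``sufficiently ample'' means $X\in|mD|$, with $D$ a
given ample divisor and $m\gg0$ ([W2], 3.13).

Wahl proves this by classifying all varieties which have the canonical image of
$X$ as a hyperplane section. Using projective normality and the syzygy property
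$(N_2)$, for which he invokes [I], he shows that such an extension is determined
by a Kodaira-Spencer class. He builds a family of extensions from the
anticanonical divisors of $Z$ and computes their classes. A dimension count
shows that the family is complete; for curves this count is the computation of
the corank of the Gaussian map (cf.\ [DM]). Finally he finds a non-rational
singularity on each member. For later work on extensions see [CDS] and the
survey [Lo]. We know of no other proof of the theorem.

The classification can be avoided. Given one Calabi-Yau variety $Y\supset X$, we
map it directly to $Z$. The point is to work with the equations of $Z$, which
are to be preserved, in place of the equations of $X$, which would have to be
deformed. The degrees of the equations and the relations among them then play no
role.

\begin{theoA}
Let $X\subset Z\subset\Pbb^r$ be closed subvarieties, $\Ical$ the ideal sheaf of
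$Z$, and $x_0,\dots,x_r$ the coordinates. Assume
\begin{enumerate}
\item[(i)] every homomorphism $\Ical\to\Ocal_X(-1)$ has the form
$f\mapsto\sum a_i\,\partial f/\partial x_i$, with $a_i\in\Cbb$;
\item[(ii)] every homomorphism $\Ical\to\Ocal_X(-2)$ is zero.
\end{enumerate}
Let $Y$ be a projective variety with $h^1(\Ocal_Y)=0$, containing $X$ as a
Cartier divisor with normal bundle $\Ocal_X(1)$. Then the sections $x_i|_X$ lift
to sections $y_i\in\Gamma(\Ocal_Y(X))$ such that $f(y_0,\dots,y_r)=0$ for every
form $f$ vanishing on $Z$.
\end{theoA}

For $Z=X$ this is a version of the criterion of Zak [Z] and L'vovsky [Lv] for
all extensions of $X$ to be cones. Its proof, a change of coordinates followed by
induction on the order of vanishing, is a familiar device; compare [W2], 1.9,
and the use of infinitesimal neighborhoods in [C]. The idea of extending a map
from an ample divisor in order to restrict the ambient variety goes back to
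Sommese [S]; see also [BI] and [Li]. The usual obstructions to extending
$X\to Z$ lie in the groups $H^1(\Theta_Z\otimes\Ocal_X(-k))$, which do not all
vanish when $X$ is a curve. Conditions (i) and (ii) can be checked in all
dimensions at once, and we obtain Wahl's theorem in a somewhat stronger form.

\begin{theoB}
Let $Z$ be a projective variety of dimension $n\geq2$ with isolated Gorenstein
singularities, and $D$ an ample Cartier divisor on $Z$. There is an $m_0$ such
that the following holds for all $m\geq m_0$ and all smooth $X\in|mD|$. If $X$
embeds as a Cartier divisor in a Calabi-Yau variety $Y$, then $Z$ is Calabi-Yau.
If moreover $X$ is ample on $Y$, then the identity of $X$ extends to an
isomorphism $Y\cong Z$.
\end{theoB}

In \S1 we prove Theorem A. In \S2 we deduce (i) and (ii), for the embedding by
$|K_Z+X|$, from Serre duality and Serre vanishing. In \S3 we show that the map
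from $Y$ to $Z$ is birational, and Theorem B follows. In \S4, which is not
needed for Theorem B, we recover Wahl's sharp bound for hypersurfaces. We use no
result of [W2]. Nor do we reprove its description of the extensions which are
not Calabi-Yau, or its further results on special curves and complete
intersections.

\section{Extensions of the inclusion $X\subset Z$}

\begin{numpar}\label{theta}
Keep the notation of Theorem A. Let $t\in\Gamma(\Ocal_Y(X))$ define $X$, and fix
an isomorphism $\Ocal_Y(X)|_X\cong\Ocal_X(1)$. Since $h^1(\Ocal_Y)=0$, each
$x_i|_X$ lifts to some $y_i\in\Gamma(\Ocal_Y(X))$. These sections have no common
zero on $X$. So $y=(y_0,\dots,y_r)$ defines a morphism $\phi:U\to\Pbb^r$ on a
neighborhood $U$ of $X$, and $\phi|_X$ is the inclusion.

Say that $y$ has {\em order $\geq k$} if $t^k$ divides $f(y)$ for every form $f$
vanishing on $Z$. Every lift has order $\geq1$, as $X\subset Z$. If $y$ has
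order $\geq k$, pull-back of functions by $\phi$ takes $\Ical$ into
$\Ocal_U(-kX)$. Restricting to $X$ gives a homomorphism of
$\Ocal_{\Pbb^r}$-modules
\[
\theta_k:\Ical\to\Ocal_X(-k),\qquad f\mapsto \bigl(f(y)/t^k\bigr)\big|_X .
\]
It is zero exactly when $y$ has order $\geq k+1$.
\end{numpar}

\begin{proof}[Proof of Theorem A]
Take any lift $y$. By (i), there is an $a\in\Cbb^{r+1}$ with
$\theta_1(f)=\sum a_i\,\partial f/\partial x_i$. For each form $f$ vanishing on
$Z$, Taylor's formula gives
\[
f(y-ta)\equiv f(y)-t\sum a_i\frac{\partial f}{\partial x_i}(y)\equiv0
\pmod{t^2}.
\]
Replacing $y$ by $y-ta$, we may assume $y$ has order $\geq2$.

For $k\geq2$, multiplication by a form of degree $k-2$ not vanishing identically
on $X$ embeds $\Ocal_X(-k)$ in $\Ocal_X(-2)$. So (ii) gives in turn
$\theta_2=0$, $\theta_3=0$, and so on. Each $f(y)$ is thus divisible by all
powers of $t$, and is zero because $Y$ is a variety.
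\end{proof}

\section{The conormal bundle of the adjoint embedding}

\begin{numpar}\label{setup}
From now on $Z$ is a projective variety of dimension $n\geq2$ with isolated
Gorenstein singularities; it is normal by Serre's criterion. Serre duality
([H], III.7.6) says that for a coherent sheaf $F$ and a line bundle $G$ on $Z$,
\begin{equation}\label{duality}
\Ext^1_Z(F,G)\cong H^{n-1}(F\otimes G^{-1}\otimes K_Z)^*.
\end{equation}
Let $X\subset Z$ be a smooth ample Cartier divisor. It is connected ([H],
III.7.9) and lies in the smooth locus of $Z$. Put
\[
M=K_Z\otimes\Ocal_Z(X),\qquad V=\Gamma(Z,M),
\]
so that $M|_X\cong K_X$. When $M$ is very ample, a basis $x_0,\dots,x_r$ of $V$
gives the {\em adjoint embedding} $Z\subset\Pbb^r$, with ideal sheaf $\Ical$.
\end{numpar}

\begin{numpar}\label{jets}
Suppose $M$ is very ample. Let $p,q:Z\times Z\to Z$ be the projections and
$\Jcal$ the ideal sheaf of the diagonal. The sheaf of 1-jets of $M$ is
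$P=p_*(q^*M/\Jcal^2q^*M)$. There are exact sequences
\begin{gather}
0\to\Omega^1_Z\otimes M\to P\to M\to0,\label{seqP}\\
0\to R\to V\otimes\Ocal_Z\to P\to0,\label{seqR}
\end{gather}
where $V\otimes\Ocal_Z=p_*q^*M$ and $R=p_*(\Jcal^2q^*M)$. Indeed, on the chart
$x_0=1$ one has $P\cong\Ocal_Z\oplus\Omega^1_Z$, and the map from
$V\otimes\Ocal_Z$ is
\[
\sum x_i\otimes g_i\mapsto\Bigl(\sum g_ix_i,\ \sum g_i\,dx_i\Bigr).
\]
This is onto, and its kernel is the sheaf of relations among
$dx_1,\dots,dx_r$. So by the conormal sequence and Euler's formula, over the
smooth locus of $Z$ we have an isomorphism
\begin{equation}\label{conormal}
(\Ical/\Ical^2)(1)\cong R,\qquad
f\mapsto\sum x_i\otimes\partial f/\partial x_i .
\end{equation}
\end{numpar}

\begin{proposition}\label{criterion}
Suppose $M$ is very ample and that, for $k=1,2$,
\begin{enumerate}
\item[(a)] $H^{n-1}(R\otimes M^k)=0$;
\item[(b)] $H^{n-1}(P\otimes K_Z\otimes M^{k-1})=0$.
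\end{enumerate}
Then $X\subset Z\subset\Pbb^r$ satisfies {\rm(i)} and {\rm(ii)} of Theorem A.
\end{proposition}

\begin{proof}
Let $\theta:\Ical\to\Ocal_X(-k)$ be a homomorphism, with $k=1$ or $2$. It kills
$\Ical^2$, and $Z$ is smooth along $X$, so by \eqref{conormal} we may view it as
a map $R\to M^{1-k}|_X$. By \eqref{duality}, hypotheses (a) and (b) say that
\[
\Ext^1_Z\bigl(R,M^{1-k}(-X)\bigr)=0\qquad\text{and}\qquad
\Ext^1_Z(P,M^{1-k})=0.
\]
By the first, $\theta$ lifts to a map $R\to M^{1-k}$. By the second and
\eqref{seqR}, this lift extends to a map $V\otimes\Ocal_Z\to M^{1-k}$. If
$a_i\in\Gamma(M^{1-k})$ is the image of $x_i\otimes1$, then
$\theta(f)=\sum a_i\,\partial f/\partial x_i$ on $X$. The $a_i$ are constants
when $k=1$, and are zero when $k=2$.
\end{proof}

\begin{lemma}\label{serre}
Let $D$ be an ample Cartier divisor on $Z$ and $X\in|mD|$. For all $m$ beyond a
bound depending only on $Z$ and $D$, the bundle $M$ is very ample, {\rm(a)} and
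{\rm(b)} hold, and
\begin{enumerate}
\item[(c)] $X\cdot M^{n-1}<2M^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall Serre's theorem ([H], III.5.3): a fixed coherent sheaf on a projective
variety has no higher cohomology after twisting by any large enough power of an
ample line bundle.

For $m\gg0$, the bundle $M=K_Z(mD)$ is very ample and has no higher cohomology.
Also $2M-X=2K_Z+mD$ is ample, which gives (c). By \eqref{seqP}, the sheaf in (b)
is an extension of $K_Z^{k+1}(kmD)$ by $\Omega^1_Z\otimes K_Z^{k+1}(kmD)$. As
$n-1>0$, (b) holds for $m\gg0$.

The sheaves $q^*M$ and $q^*M/\Jcal^2q^*M$ have no higher direct images under
$p$: the first because $M$ has no higher cohomology, the second because it is
supported on the diagonal. Since $V\otimes\Ocal_Z\to P$ is onto, $\Jcal^2q^*M$
has none either. By the Leray spectral sequence and the projection formula,
\[
H^{n-1}(Z,R\otimes M^k)\cong
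H^{n-1}(Z\times Z,\ \Jcal^2\otimes p^*M^k\otimes q^*M).
\]
On the right we have the fixed sheaf $\Jcal^2\otimes p^*K_Z^k\otimes q^*K_Z$,
twisted by $m$ times the ample divisor $k\,p^*D+q^*D$. So (a) holds for $m\gg0$.
\end{proof}

\begin{remark}
The use of $\Jcal^2$ is borrowed from the theory of Gaussian maps. For $n=2$,
condition (a) is close to the surjectivity of the Gaussian map of $M$ on the
surface $Z$, which is one of the hypotheses of [W2], 4.3 (after [DM]). We do not
need to know the Gaussian map of the curve $X$.
\end{remark}

\section{Divisors which lie on a Calabi-Yau}

\begin{numpar}
Let $Y$ be a Calabi-Yau variety of dimension $n$, and $\tilde Y\to Y$ a
birational morphism from a smooth projective variety. Canonical singularities
are rational ([KM], 5.22 and 5.10), so $Y$ is Cohen-Macaulay and
$h^j(\Ocal_{\tilde Y})=h^j(\Ocal_Y)$ for all $j$. By Hodge symmetry on
$\tilde Y$ and Serre duality on $Y$,
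\[
h^0(\Omega^j_{\tilde Y})=h^j(\Ocal_{\tilde Y})=h^j(\Ocal_Y)=h^{n-j}(\Ocal_Y).
\]
In particular,
\begin{equation}\label{forms}
h^0(\Omega^n_{\tilde Y})=1,\qquad h^0(\Omega^{n-1}_{\tilde Y})=0,\qquad
h^1(\Ocal_{\tilde Y})=0.
\end{equation}
\end{numpar}

\begin{theorem}\label{main}
Let $X\subset Z$ be as in {\rm(\ref{setup})}. Suppose that $M$ is very ample and
that {\rm(a)}, {\rm(b)}, {\rm(c)} hold. If $X$ is a Cartier divisor on a
Calabi-Yau variety $Y$, then $Z$ is Calabi-Yau. The identity of $X$ extends to a
birational morphism $Y\to Z$, which is an isomorphism if $X$ is ample on $Y$.
\end{theorem}

\begin{proof}
Put $H=\Ocal_Y(X)$. By adjunction, $H|_X\cong K_X\cong M|_X$. Thus $H$ has
non-negative degree on every curve, whether or not it lies in $X$; that is, $H$
is nef. By Proposition \ref{criterion} and Theorem A, there are sections
$y_i\in\Gamma(H)$ lifting the $x_i|_X$ and defining a rational map
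$\phi:Y\dashrightarrow Z$. It is regular near $X$ and is the identity on $X$.
Choose a projective resolution $\pi:\tilde Y\to Y$ on which the base ideal of
the $y_i$ becomes the ideal of an effective divisor $E$. Then
$\psi=\phi\pi:\tilde Y\to Z$ is a morphism, and $\pi^*H=\psi^*M+E$.

\smallskip
{\em The map $\psi$ is onto.} Its image is closed, irreducible and contains $X$,
so it is $X$ or $Z$. As $K_X$ is very ample, $X$ carries a non-zero regular
$(n-1)$-form. If the image were $X$, this would pull back to a non-zero form on
$\tilde Y$, contrary to \eqref{forms}.

\smallskip
{\em The map $\psi$ is birational.} The classes $A=\pi^*H$ and $B=\psi^*M$ are
nef, so $A^n-B^n=\sum_{i=0}^{n-1}E\cdot A^i\cdot B^{n-1-i}\geq0$. Hence
\begin{equation}\label{degree}
(\deg\psi)\,M^n\ \leq\ H^n=(K_X)^{n-1}=X\cdot M^{n-1},
\end{equation}
the last number being computed on $Z$. By (c), $\deg\psi=1$.

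\smallskip
{\em The variety $Z$ is Calabi-Yau.} By \eqref{forms} there is a non-zero
regular $n$-form $\omega$ on $\tilde Y$. Since $Z$ is normal, $\psi$ is an
isomorphism over the complement of a subset of codimension $\geq2$, and $\omega$
gives a non-zero section $\sigma$ of $K_Z$. By \eqref{degree}, the divisor of
$\sigma$ has degree
\[
K_Z\cdot M^{n-1}=M^n-X\cdot M^{n-1}\leq0
\]
in $\Pbb^r$, so it is empty. Thus $\sigma$ trivializes $K_Z$. Its pull-back
$\omega$ to the resolution $\tilde Y$ is regular, which means that the
singularities of $Z$ are canonical. Since $\psi_*\Ocal_{\tilde Y}=\Ocal_Z$, we
also have $H^1(\Ocal_Z)\subset H^1(\Ocal_{\tilde Y})=0$.

\smallskip
{\em The map $\phi$ is a morphism.} We now know that $M\cong\Ocal_Z(X)$, so a
linear form $\ell$ cuts out $X$ on $Z$. The section $\ell(y)$ of $H$ vanishes on
$X$, and it is non-zero because $\phi$ is dominant. Its divisor is therefore
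exactly $X$. A common zero of the $y_i$ would have to lie on $X$, where there is
none. So $\phi$ is a morphism, with $\phi^*M\cong H$. If $H$ is ample, $\phi$ is
finite and birational onto a normal variety, hence an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Lemma \ref{serre} and Theorem \ref{main}.
\end{proof}

\section{The case of hypersurfaces}

\begin{numpar}
For $Z=\Pbb^n$ the conditions can be checked by hand. This gives the upper bound
in [W2], 5.5, which for $n=2$ is the result of [GL] quoted above.
\end{numpar}

\begin{corollary}
A smooth hypersurface $X\subset\Pbb^n$, $n\geq2$, of degree $d>2n+2$ is not a
Cartier divisor on any Calabi-Yau variety.
\end{corollary}

\begin{proof}
Write $\Ocal(j)$ for $\Ocal_{\Pbb^n}(j)$. Then $M=\Ocal(e)$ with $e=d-n-1>0$,
and (c) reads $d<2e$, that is, $d>2n+2$.

By Euler's formula, a form $F$ of degree $e$ has zero 1-jet at a point exactly
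when its $n+1$ partial derivatives vanish there. So $P\cong\Ocal(e-1)^{n+1}$,
and the map $V\otimes\Ocal\to P$ is $F\mapsto dF$. Line bundles on $\Pbb^n$ have
no intermediate cohomology. This gives (b), and by \eqref{seqR} it gives (a)
when $n\geq3$.

For $n=2$, (a) requires that the map
\[
V\otimes\Gamma(\Ocal(j))\to\Gamma(P(j)),\qquad F\otimes G\mapsto G\,dF,
\]
be onto for $j=e$ and $j=2e$. The target is spanned by the elements
$G\,u^e\,dv$, with $u,v$ linear and $\deg G=j-1$. These lie in the image, because
\[
e\,u^e\,dv=e\,u\,d(u^{e-1}v)-(e-1)\,v\,d(u^e).
\]
Since $\Pbb^n$ is not Calabi-Yau, Theorem \ref{main} gives the result.
\end{proof}

\begin{remark}
For $d=2n+2$, the double cover of $\Pbb^n$ branched along $X$ is a Calabi-Yau
variety containing $X$ (cf.\ [W2], 5.2). Here (a) and (b) still hold, while
$X\cdot M^{n-1}=2M^n$. So the strict inequality in (c) cannot be weakened.
\end{remark}

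\end{document}
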